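\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\sR}{\mathsf R}
\newcommand{\hG}{\widehat G}
\newcommand{\hH}{\widehat H}
\newcommand{\hK}{\widehat K}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\ev}{ev}

\title[Monomial positivity for Jack characters]{Monomial positivity in Kerov polynomials for Jack characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
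Lassalle conjectured that the Kerov polynomials of Jack characters on cycles are
governed by symmetric functions $f_{ij}$, independent of the length of the cycle,
and that every $f_{ij}$ is positive in the monomial basis.
We prove this conjecture for $i=j$, that is, for the whole top-degree part of Jack
characters. For arbitrary $(i,j)$ we prove positivity of the coefficients of
maximal degree; the other coefficients are not treated when $i>j$.
Both proofs start from the Lax operator of Nazarov and Sklyanin. The first uses
differential operators in one variable, and the second uses Dunkl operators.
\end{abstract}

\section{Introduction and the main result}

Kerov polynomials originate in the asymptotic representation theory of the
symmetric groups. Kerov observed that a normalized irreducible character, evaluated
on a cycle of length $r$, is a universal polynomial in the free cumulants
$R_2,R_3,\dots$ of the Young diagram (see \cite{Biane}). For $r=5$ this polynomial is
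\[R_6+15R_4+5R_2^2+8R_2.\]
Lassalle \cite{La09} later found that the same happens when Schur functions are
replaced by Jack symmetric functions.

We need some notation. Let $J_\lambda$ be the Jack function with parameter $\alpha$,
normalized by $[p_1^{|\lambda|}]J_\lambda=1$, and put $\beta=1-\alpha$.
The box of $\lambda$ in row $a$ and column $b$ has \emph{content}
$c=\alpha(b-1)-(a-1)$. The moments $M_k$ and the \emph{free cumulants} $R_k$ of
$\lambda$ are defined by
\[G(z)=\frac1z\prod_{\Box\in\lambda}\frac{(z-c)(z-c+\beta)}{(z-c-\alpha)(z-c+1)}
=\sum_{k\ge0}\frac{M_k}{z^{k+1}},\qquad
\frac1{G(z)}+\sR(G(z))=z,\]
where $\sR(w)=\sum_{k\ge2}R_kw^{k-1}$. For $r\geq2$, the \emph{Jack character}
$\alpha r\,[p_rp_1^{|\lambda|-r}]J_\lambda$ is a polynomial $K_r$ in the free
cumulants, and we set $K_1=R_2$. (Our $R_k$ and $K_r$ are those of \cite{La09}
multiplied by $\alpha^k$ and by $\alpha$.) For instance,
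\[K_4=R_5+\beta(6R_4+R_2^2)+(5\alpha+11\beta^2)R_3+(7\alpha\beta+6\beta^3)R_2.\]
In general one can write
\begin{equation}\label{EqComponents}
K_r=\sum_{0\le j\le i}\alpha^{i-j}\beta^j\,K_r^{(i,j)},
\end{equation}
where $K_r^{(i,j)}\in\QQ[R_2,R_3,\dots]$ has weight $r-2i+j+1$, the weight of $R_k$
being $k$; see \cite{DF} or Proposition~\ref{PropRec} below. This expansion is
unique, because for fixed $n$ the polynomials $\alpha^g(1-\alpha)^{n-2g}$ are
linearly independent. For a partition $\mu$ with $\ell(\mu)$ parts, let $\aut(\mu)$
be the product of the factorials of its multiplicities, and let
\[\cR_\mu=\frac1{\aut(\mu)}\prod_a(\mu_a-1)R_{\mu_a}.\]
We write $f(\mu)$ for the value of a symmetric function $f$ at the parts of $\mu$,
and $m_\nu$ for the monomial symmetric functions.

\begin{conjecture}[{Lassalle \cite[Section 11]{La09}}]\label{Conj}
Let $0\le j\le i$ and $n=2i-j\ge2$. There is a symmetric function $f_{ij}$,
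independent of $r$, such that
\[K_r^{(i,j)}=r\sum_{\mu\vdash r-n+1}(\ell(\mu)+n-2)!\,f_{ij}(\mu)\,\cR_\mu .\]
Moreover $f_{ij}=\sum_{1\le|\nu|\le2n-2}a_\nu m_\nu$, with all $a_\nu$ positive.
\end{conjecture}

This asks for much more than the nonnegativity of the coefficients of $K_r$, which
only concerns the values of $f_{ij}$ at integers $\ge2$. The coefficients of Kerov
polynomials have been studied from several sides:
\begin{itemize}
\item For $\alpha=1$, F\'eray \cite{Feray} proved that they are nonnegative, and
Do{\l}\k{e}ga, F\'eray and \'Sniady \cite{DFS} interpreted them as numbers of
factorizations. Goulden and Rattan \cite{GR} found an explicit formula, and a first
version of Conjecture~\ref{Conj} was stated for this case in \cite{La08};
\item For $\alpha=2$ and $\alpha=1/2$, combinatorial interpretations were given by
F\'eray and \'Sniady \cite{FS};
\item For general $\alpha$, they are polynomials in $\alpha$ by work of
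Do{\l}\k{e}ga and F\'eray \cite{DF}, with integer coefficients by work of Ben Dali
and Do{\l}\k{e}ga \cite{BDD};
\item The terms of \eqref{EqComponents} with $i=j$ form the \emph{top-degree part}
of the Jack character. \'Sniady \cite{Sniady} expressed it as a sum over oriented
maps, and deduced that each $K_r^{(i,i)}$ has nonnegative coefficients.
\end{itemize}
The last result is the closest to ours. The following theorem strengthens it, and
also gives information on all the other components.

\begin{theorem}\label{ThmMain}
Let $0\le j\le i$ and $n=2i-j\ge2$.
\begin{enumerate}
\item[(a)] If $i=j$, then Conjecture~\ref{Conj} is true.
\item[(b)] In all cases there is a symmetric function $F_{ij}$ of degree $2n-1$ such
that, for every $r$,
\begin{equation}\label{EqDefF}
K_r^{(i,j)}=\sum_{\mu\vdash r-n+1}(\ell(\mu)+n-2)!\,F_{ij}(\mu)\,\cR_\mu .
\end{equation}
Its component of degree $2n-1$ is $m_1\sum_{\nu\vdash2n-2}a_\nu m_\nu$, with all
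$a_\nu$ positive.
\end{enumerate}
\end{theorem}

For example, the formulae of Section~\ref{SectOneVar} give
$24f_{22}=3m_2+4m_{11}+2m_1$ and
\begin{multline*}
1440f_{33}=15m_4+40m_{31}+60m_{22}+90m_{211}+144m_{1111}\\
+60m_3+120m_{21}+180m_{111}+75m_2+100m_{11}+30m_1,
\end{multline*}
in agreement with the tables of $K_r$ in \cite{La09}.

Since $r=m_1(\mu)+n-1$, the first assertion of Conjecture~\ref{Conj} says that
$F_{ij}=(m_1+n-1)f_{ij}$. So the numbers $a_\nu$ in part (b) are the coefficients of
maximal degree in the conjecture. Theorem~\ref{ThmMain} falls short of the full
conjecture: for $i>j$ we prove neither the divisibility of $F_{ij}$ by $m_1+n-1$ nor
the positivity of the coefficients of lower degree.

Section~\ref{SectSpe} contains two consequences of the theorem. In
Section~\ref{SectLax} we derive a recursion for $K_r$ and construct $F_{ij}$.
Part (a) is proved in Section~\ref{SectOneVar}, and part (b) in
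Section~\ref{SectDunkl}.

\section{Two consequences of the main result}\label{SectSpe}

\subsection{Stirling numbers}
Put $\alpha=0$ in Proposition~\ref{PropRec}, keeping $\beta$ free. The coefficient of
the single cumulant $R_k$ in $K_r$ becomes $[w^r](w^{-1}-\beta w\partial_w)^{1-k}1$.
This is $\beta^{r-k+1}c(r,k-1)$, as one sees from the recurrence
$c(r+1,k)=rc(r,k)+c(r,k-1)$ for the unsigned Stirling numbers of the first kind.
Thus the one-variable case of Theorem~\ref{ThmMain}(a) says that, for $n\ge 2$,
\[\frac{c(k+n-1,k-1)}{(k-1)(k+n-1)}\]
is a polynomial in $k$ whose coefficients in degrees $1,\dots,2n-2$ are all positive.

\subsection{Long cycles}
The function $m_1^{2n-2}$ is a positive combination of all the $m_\nu$ with
$\nu\vdash2n-2$, and $m_\nu(\mu)\le|\mu|^{|\nu|}$. Hence
Theorem~\ref{ThmMain}(b) gives the order of magnitude of every coefficient,
uniformly in $\mu$. For each $(i,j)$ with $n\geq 2$ there are constants $A,B>0$ such
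that
\[A\,r^{2n-1}\le\frac{[\cR_\mu]K_r^{(i,j)}}{(\ell(\mu)+n-2)!}\le B\,r^{2n-1}\]
for all large $r$ and all partitions $\mu$ of $r-n+1$ with no part equal to $1$.

\section{The Nazarov--Sklyanin operator}\label{SectLax}

\subsection{Definitions}
Throughout, $u=1/w$, $D=w\partial_w$, and
\[K(w)=u+\sum_{r\ge1}K_rw^r,\qquad \rho=\sum_{k\ge2}(k-1)R_kw^k,\qquad
C=\frac1{1-\rho},\qquad \sigma_k=C\,D^k\rho .\]
The series $C$ was introduced in \cite{GR}. We put $\sigma_\nu=\prod_a\sigma_{\nu_a}$.
The next lemma converts products of these series into monomial symmetric functions.

\begin{lemma}\label{LemDict}
For $e\ge1$ and any partition $\nu$,
\[C^e\sigma_\nu=\frac{\aut(\nu)}{(e+\ell(\nu)-1)!}
\sum_\mu(\ell(\mu)+e-1)!\,m_\nu(\mu)\,\cR_\mu w^{|\mu|}.\]
\end{lemma}
\begin{proof}
With $s=\ell(\nu)$, we have
$C^{e+s}=\sum_k\frac{(e+s+k-1)!}{(e+s-1)!}\frac{\rho^k}{k!}$ and
\[\frac{\rho^k}{k!}\prod_aD^{\nu_a}\rho
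=\aut(\nu)\sum_{\ell(\mu)=k+s}m_\nu(\mu)\cR_\mu w^{|\mu|}.\qedhere\]
\end{proof}

Let $\cV$ be the ring of power series in $w,p_1,p_2,\dots$, with $\deg w=1$ and
$\deg p_k=k$. Define two operators on $\cV$ by
\[\iota=\sum_{k\ge1}kw^k\frac{\partial}{\partial p_k},\qquad
\kappa(w^af)=\sum_{k=1}^ap_kw^{a-k}f\quad(f\text{ free of }w),\]
and let $X=\beta D+\alpha\iota+\kappa$. These operators preserve the degree and kill
$1$. A series is identified with the operator of multiplication by it. For an
operator $O$ we write
\[\overline O=O-(O1).\]
The only property of Jack functions that we need is the following one (see also
\cite{Moll}, and \cite[Section 4]{Thibon} for the conventions used here).

\begin{theorem}[Nazarov--Sklyanin \cite{NS}]\label{ThmNS}
Let $L=(\alpha-1)D+\alpha\iota+\kappa$. Then $(L^kJ_\lambda)|_{w=0}=M_kJ_\lambda$ for
all $k\ge0$.
\end{theorem}

\subsection{A recursion for Kerov polynomials}
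Regard $\alpha,\beta,R_2,R_3,\dots$ as independent indeterminates. There is a unique
degree-raising operator $\hG$ on $\cV$ such that
\begin{equation}\label{EqRec}
\hG=\Big(1-w\big(X+\overline{\sR(\hG)}\big)\Big)^{-1}w .
\end{equation}
Indeed, the part of the right-hand side that raises the degree by $d$ only involves
parts of $\hG$ that raise it by less than $d$.

\begin{proposition}\label{PropRec}
We have $K(w)=u+\big(\sR(\hG)1\big)\big|_{p_1=p_2=\dots=0}$.
\end{proposition}
\begin{proof}
Fix $\lambda$ and $\alpha$, and substitute $1-p_1$ for $p_1$ and $-p_k$ for $p_k$
($k\ge2$). Then $J_\lambda$ becomes a polynomial $J$ with constant term $1$, in which
the coefficient of $p_r$ is $-K_r/(\alpha r)$. The operator $L$ becomes
$f\mapsto u(f-f|_{w=0})-Xf$. By Theorem~\ref{ThmNS}, the images $y_k$ of
$L^kJ_\lambda$ satisfy
\[(u-X)y_k=y_{k+1}+M_k\,uJ .\]
Put $W=-\alpha(\iota J)/J$ and $\hK=J^{-1}(u-X)J=u-X+W$. This is a bijection
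$\cV\to u\cV$ whose inverse raises degrees. The relation above reads
$y_k/J=\hK^{-1}(y_{k+1}/J)+M_k\hK^{-1}u$. Iterating from $y_0=J$, we get
\[1=\sum_kM_k\hK^{-k-1}u=G(\hK)u.\]
Let $\hG=G(\hK)$. By the definition of free cumulants, its inverse is
$\hH=\hK-\sR(\hG)$. The identity $\hH1=u$ gives $W=\sR(\hG)1$. Hence
$\hH=u-X-\overline{\sR(\hG)}$, which is \eqref{EqRec}. Finally $W$ reduces to
$\sum_rK_rw^r$ when all $p_k$ vanish.
\end{proof}

Give $\alpha,\beta,R_k,w,p_k$ the weights $2,1,k,-1,1-k$. Then $X$ has weight $1$ and
$\hG$ has weight $-1$, so $K_r$ has weight $r+1$. Thus $K_r^{(i,j)}$ is the coefficient
of $\alpha^{i-j}\beta^j$ in the polynomial given by Proposition~\ref{PropRec}. From
now on $\alpha$ and $\beta$ are independent.

\subsection{Taylor expansion}\label{SubsectTaylor}
Introduce variables $v,q_0,q_1,\dots$, and let $\cC$ be the ring of power series in
them, graded by $\deg v=1$ and $\deg q_k=k$, with polynomial dependence on $q_0$ in
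each degree. Let
\[x=\beta\partial_v+\alpha\iota_0+\kappa_0,\qquad
\iota_0=\sum_{k\ge1}kv^{k-1}\frac\partial{\partial q_k},\qquad
\kappa_0(v^kf)=\sum_{a+b=k-1}v^aq_bf,\]
for $f$ free of $v$. The operator $x$ lowers the degree by one. We write $\ev$ for
the evaluation at $v=q_0=q_1=\dots=0$.

Adjoin indeterminates $\tau,s_1,s_2,\dots$, with $\deg\tau=2$ and $\deg s_k=0$. As for
\eqref{EqRec}, there is a unique degree-raising operator $T$ such that
\begin{equation}\label{EqT}
T=v+\tau(1-v)x+\sum_{k\ge1}\frac{s_k}{(k+1)!}\,\overline{T^{k+1}} .
\end{equation}
Note that $T1=v$.

\begin{proposition}\label{PropLocal}
With $\tau=wC$ and $s_k=C\,D(D+1)\cdots(D+k-1)\rho$, we have
\begin{equation}\label{EqLocal}
K(w)-u-\sR(w)=\frac1\tau\sum_{k\ge1}\frac{s_k}{(k+1)!}\ev(T^{k+1}1).
\end{equation}
\end{proposition}
\begin{proof}
We take $\rho,C,\tau,s_k$ at a new variable $w_0$. Let $\Theta:\cV\to\cC[[w_0]]$ be
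the ring morphism
\[w\mapsto\frac{w_0}{1-v},\qquad p_k\mapsto w_0^k\sum_{b\ge0}\binom{k+b-1}bq_b .\]
We have $\Theta D=(1-v)\partial_v\Theta$ and $\Theta\iota=(1-v)\iota_0\Theta$, as one
checks on generators. Also $\Theta\kappa=(1-v)\kappa_0\Theta$, because
\[\frac{(1-v)^{-a}-(1-y)^{-a}}{v-y}=\sum_{k=1}^a(1-y)^{-k}(1-v)^{k-a-1}.\]
Hence $\Theta X=(1-v)x\Theta$. Now put $P=w_0(1-T)^{-1}$. The binomial theorem gives
\begin{equation}\label{EqRofP}
\sR(P)=\sR(w_0)+\frac{\rho}{w_0}T+\frac1\tau\sum_{k\ge1}\frac{s_k}{(k+1)!}T^{k+1}.
\end{equation}
By \eqref{EqT}, it follows that $\overline{\sR(P)}=(T-v)/w_0-(1-v)x$. Equivalently,
\[P^{-1}=(1-v)/w_0-(1-v)x-\overline{\sR(P)}.\]
So $P$ satisfies \eqref{EqRec} with $w$ and $X$ replaced by $\Theta(w)$ and $(1-v)x$.
Induction on the power of $w_0$ gives $\Theta\hG=P\Theta$. Since $\ev\circ\,\Theta$
sets $w=w_0$ and $p_k=0$, the result follows from \eqref{EqRofP} and
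Proposition~\ref{PropRec}.
\end{proof}

We now construct $F_{ij}$. In \eqref{EqT}, each $\tau$ comes with one $x$, and $x$ has
weight $1$ if $\alpha,\beta,v,q_k$ have weights $2,1,0,1$. So the coefficient of
$\tau^n$ in $\ev(T^k1)$ has weight $n$ in $\alpha,\beta$.

Next, change the degree of $s_k$ to $-k$. Then $v$ and $\tau x$ have degree $1$, while
$\tau vx$ has degree $2$. Hence $T$ is the sum of terms of degree at least $2$ and of
the operator $T_\circ$, homogeneous of degree $1$, defined by
\begin{equation}\label{EqTcirc}
T_\circ=v+\tau x+\sum_{k\ge1}\frac{s_k}{(k+1)!}\,\overline{T_\circ^{k+1}} .
\end{equation}
Therefore a monomial $\tau^{n-1}s_\nu$ in \eqref{EqLocal} has $|\nu|\le2n-1$, and
those with $|\nu|=2n-1$ are obtained by replacing $T$ with $T_\circ$. Finally,
$s_k-\sigma_k$ is a linear combination of $\sigma_1,\dots,\sigma_{k-1}$.
Lemma~\ref{LemDict} with $e=n-1$ now gives the following.

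\begin{proposition}\label{PropF}
For $n=2i-j\ge2$, equation \eqref{EqDefF} holds for a symmetric function $F_{ij}$ of
degree at most $2n-1$. Its component of degree $2n-1$ is the function obtained in the
same way from \eqref{EqLocal} after replacing $T$ by $T_\circ$ and $s_k$ by
$\sigma_k$.
\end{proposition}

A symmetric function is determined by its values at partitions with parts $\ge2$, so
$F_{ij}$ is unique. The only minus sign in the definition of $T$, apart from those
hidden in the bars, is in the term $-\tau vx$. The next section overcomes it when
$\alpha=0$, and in the last section it is absent.

\section{Differential operators in one variable}\label{SectOneVar}

In this section we prove Theorem~\ref{ThmMain}(a), so we set $\alpha=0$. The ideal
generated by the $p_k$ is then stable under all the operators in \eqref{EqRec}. We
pass to the quotient, where $X=\beta D$.

Let $\cD$ be the algebra of operators $\sum_{a\ge0}w^aP_a(D)$, where the $P_a$ are
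polynomials over $\QQ[\beta,R_2,R_3,\dots]$. They act on Laurent series in $w$, and
also on $\xi=\log w$ through $D\xi=1$. By \eqref{EqRec}, we have
$\hG\in w(1+w\cD)$. Putting $\hH=\hG^{-1}$ and $\hK=\hH+\sR(\hG)$, we have
\[\hK=K(w)-\beta D,\qquad\hG=G(\hK),\qquad\hH1=u,\]
where $G(z)$ is the series defined by $1/G+\sR(G)=z$.

\subsection{Some identities}
For integers $a$ and $s$, write $\hG^aw^s=w^{a+s}\Gamma(a,s)$. Each coefficient
$\gamma_b(a,s)=[w^b]\Gamma(a,s)$ is a polynomial in $a$ and $s$. This follows by
induction on $b$ from the case $a'=1$ of the group law
\begin{equation}\label{EqGroup}
\Gamma(a+a',s)=\sum_{b\ge0}\gamma_b(a,s)\,w^b\,\Gamma(a',a+s+b).
\end{equation}
Consequently, the operator $E$ defined on Laurent series by $Ef=f(\hG)1$ lies in
$1+w\cD$. We also put
\[h=\beta wC,\qquad t=hD,\qquad A=1-w\hH,\qquad\Lambda=-\log(1-A).\]
The operators $t$, $A$ and $\Lambda$ lie in $w\cD$.

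\begin{lemma}\label{LemId}
For every Laurent series $f$, integer $s$ and power series $\varphi$:
\begin{enumerate}
\item[(i)] $f(\hG)w^s=w^sEe^{st}f$;
\item[(ii)] $(1-A)E=Ee^{-t}$, and hence $\varphi(\Lambda)E=E\varphi(t)$;
\item[(iii)] $wE=Ee^{-t}w$;
\item[(iv)] $A=\sum_{k\ge1}\frac{\beta w}{k!}\,E(t^{k-1}C)\,D^k$;
\item[(v)] $E\frac t{e^t-1}\xi=\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiating $1/G+\sR(G)=z$ gives $G'=-G^2C(G)$, so that
$f(G(z-s\beta))=(e^{st}f)(G(z))$. Since $w^{-s}\hK w^s=\hK-s\beta$, we obtain (i).
Next, $w\hH f(\hG)1=wf(\hG)u$, and so (ii) is the case $s=-1$ of (i).
For (iii), use $w=(1-A)\hG$ and $\hG E=Ew$. For (iv), take $f=u$ in (i), and use
$Eu=u$ and $tu=-\beta C$.

As $t$ is a derivation, $e^{-t}$ is a ring automorphism. By (iii), for $a\ge0$,
\[w^a=E\prod_{b=1}^a(e^{-bt}w)
=E\left(w^a\exp\Big(\Big(\frac{1-e^{-at}}{e^t-1}-a\Big)\xi\Big)\right).\]
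After division by $w^a$, every coefficient is a polynomial in $a$. Taking the
derivative at $a=0$ gives (v).
\end{proof}

Positivity will come from the operator shifted by half a step,
\[M=Ee^{-t/2}.\]
By (i), we have $Mw^a=w^aM(a)$, where $M(a)=\Gamma(a,-1/2)$. So $M$ is obtained from
the series $M(a)$ by replacing $a^k$ with $D^k$, written on the right.

\begin{lemma}\label{LemM}
We have $M(0)=1$ and
\begin{equation}\label{EqM}
\partial_aM(a)=\sum_{k\ge0}\lambda_k\,(a+D)^kM(a),
\end{equation}
where $\lambda_0=\big(\frac{\sinh(\Lambda/2)}{\Lambda/2}-1\big)\xi$ and
$\lambda_k=M(t^{k-1}h)/k!$ for $k\ge1$.
\end{lemma}
\begin{proof}
By (i), $\Gamma(a,s)=w^{-a}Ee^{st}w^a$, and this extends to all $s$ by polynomiality.
Differentiating at $a=0$ and using $t\xi=h$, we get
\[(\partial_a\Gamma)(0,y-1/2)=Me^{yt}\xi-\xi=(M\xi-\xi)+\sum_{k\ge1}\lambda_ky^k.\]
Since $e^{-t/2}=\frac{\sinh(t/2)}{t/2}\cdot\frac t{e^t-1}$, parts (ii) and (v) of
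Lemma~\ref{LemId} give $M\xi-\xi=\lambda_0$. It remains to differentiate
\eqref{EqGroup} at $a'=0$, with $s=-1/2$.
\end{proof}

\subsection{Positivity}
Let $\cP$ be the set of series $\sum_{N\ge0}h^NP_N(\sigma_1,\sigma_2,\dots)$, where
the $P_N$ are polynomials with nonnegative coefficients. The term of index $N$ is the
term of order $N$ in $\beta$. We have
\[Dh=(1+\sigma_1)h,\qquad D\sigma_k=\sigma_{k+1}+\sigma_1\sigma_k,\qquad
DC=\sigma_1C,\]
so $D$ preserves $\cP$ and $C\cP$. Call an operator $\sum_kc_kD^k$ \emph{positive} if
all $c_k$ lie in $\cP$ and each order in $\beta$ involves finitely many of them.
Positive operators are closed under sums and products, and they preserve $\cP$ and
$C\cP$.

\begin{lemma}\label{LemPos}
The operators $M$ and $A$ are positive.
\end{lemma}
\begin{proof}
We use induction on the order in $\beta$. At order $0$ we have $M=1$ and $A=0$.
Suppose that $M$ is positive up to order $N-1$. Then so is $E=Me^{t/2}$. By
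Lemma~\ref{LemId}(iv) and $\beta wC=h$, the operator $A$ is positive up to order $N$.
The series $\sinh(\Lambda/2)/(\Lambda/2)$ has nonnegative coefficients as a power
series in $A$, so $\lambda_0\in\cP$ up to order $N$. The same holds for $\lambda_k$
with $k\ge1$. Each $\lambda_k$ is divisible by $\beta^{\max(k,1)}$. Hence the term of
order $N$ on the right of \eqref{EqM} only involves terms of $M(a)$ of lower order.
It is a polynomial in $a$ with coefficients in $\cP$, and integrating from $a=0$
completes the induction.
\end{proof}

\subsection{Extracting the factor $r$}
Define a power series $\chi(y)$ by
\[\chi(y)=e^{l/2}\Big(\frac1l-\frac1{e^l-1}\Big),\qquad l=-\log(1-y).\]
A direct computation gives
\[y\,\chi(y)=\Big(\frac{\sinh(l/2)}{l/2}-1\Big)+\big(1-\sqrt{1-y}\,\big).\]
So all the coefficients of $\chi(y)=\frac12+\frac16y+\frac5{48}y^2+\cdots$ are
positive.

\begin{lemma}\label{LemVar}
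For $n\geq 1$, and $R_\mu=\prod_aR_{\mu_a}$,
\[(\ell(\mu)+n-1)\,[R_\mu]K_r^{(n,n)}=r\,[\beta^nR_\mu w^r]\ \beta\,\chi(A)\,MC .\]
\end{lemma}
\begin{proof}
Let $K^c(w)$ be obtained from $(1-c)K(w)$ by dividing $\beta$ and all $R_k$ by $1-c$,
and let $\dot K$ be its derivative at $c=0$. The left-hand side of the lemma is
$[\beta^nR_\mu w^r]\dot K$.

The same rescaling turns $\hH1=u$ into $H^c(K^c-\beta D)1=u$, where the series
$H^c(z)$ is defined by $(1-c)H^c+\sR(1/H^c)=z$. At $c=0$ we have $H^c=H=1/G$ and
$\partial_cH^c=HH'=C(G)/G$. Differentiating at $c=0$ therefore gives
\begin{equation}\label{EqLin}
E(uC)+H_*[\dot K]\,1=0,
\end{equation}
where $H_*[O]$ is the derivative of $H(\hK+\varepsilon O)$ at $\varepsilon=0$.
Since $H(z)=z+O(1/z)$, the series $H_*[w^a]1$ equals $w^a$ plus higher powers of $w$.
So \eqref{EqLin} determines the Laurent series $\dot K$.

We claim that $\dot K=D\psi$, where $\psi=E\frac t{e^t-1}u$. The commutator of $\hK$
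with multiplication by $\psi$ is multiplication by $-\beta D\psi$. Hence
\[\beta H_*[D\psi]\,1=-[\hH,\psi]1=uA\psi .\]
By parts (ii) and (iii) of Lemma~\ref{LemId},
\[A\psi=Ee^{-t}tu=-\beta Ee^{-t}C=-\beta wE(uC).\]
Thus $D\psi$ satisfies \eqref{EqLin}, which proves the claim. Finally, $Eu=u$ and
$tu=-\beta C$ give
\[\psi-u=\beta E\Big(\frac1t-\frac1{e^t-1}\Big)C=\beta\,\chi(A)\,MC.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(a)]
Let $n\ge2$ and $N=n-1$. By Lemma~\ref{LemPos}, the operator $\chi(A)M$ is positive,
and it sends $1$ to $1/2$. By Fa\`a di Bruno's formula, $D^kC/C$ is a combination of
all the $\sigma_\nu$ with $\nu\vdash k$, with positive coefficients. So the term of
order $\beta^N$ in $\chi(A)MC$ has the form $h^NC\sum_{\nu\ne\emptyset}c_\nu\sigma_\nu$,
a finite sum with $c_\nu\ge0$. Lemma~\ref{LemVar}, and Lemma~\ref{LemDict} with $e=n$,
give the first assertion of Conjecture~\ref{Conj} with
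\[f_{nn}=\sum_{\nu\neq\emptyset}\frac{c_\nu\aut(\nu)}{(n+\ell(\nu)-1)!}\,m_\nu .\]
Since $F_{nn}=(m_1+n-1)f_{nn}$, Proposition~\ref{PropF} shows that $f_{nn}$ has degree
at most $2n-2=2N$.

To see that $c_\nu>0$ for $1\le|\nu|\le2N$, it is enough to find a term $h^ND^k$ in
$\chi(A)M$ for each $k$ in this range. No cancellation occurs, so we may discard
terms. The operator $A$ contains $hD$, and $(hD)^N$ contains
$h^ND(D+1)\cdots(D+N-1)$. This covers $1\le k\le N$. Keeping only the term $h$ of
$\lambda_1$ in \eqref{EqM}, we see that $M(a)$ contains $h^N\pi_N(a)$, where
\[\pi_0=1,\qquad\pi_N(a)=\int_0^a(b+N-1)\,\pi_{N-1}(b)\,db .\]
By induction, $\pi_N$ has positive coefficients in degrees $N+1,\dots,2N$. This covers
the remaining values of $k$.
\end{proof}

\section{Dunkl operators and Gaussian integrals}\label{SectDunkl}

In this section we prove Theorem~\ref{ThmMain}(b). We write $T$ for the operator
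$T_\circ$ of \eqref{EqTcirc}, and we put
\[b_k=\ev(T^k1)/k!.\]
Take $w,\rho_0,\rho_1,\dots$ as independent variables, and set $C=1/(1-\rho_0)$,
$\tau=wC$ and $s_k=\sigma_k=C\rho_k$. Then \eqref{EqTcirc} is equivalent to
\begin{equation}\label{EqPhi}
T=v+wx+\overline{\Phi(T)},\qquad\Phi(y)=\sum_{k\ge0}\frac{\rho_k\,y^{k+1}}{(k+1)!}.
\end{equation}
By Proposition~\ref{PropF}, the leading components of the $F_{ij}$ are read from
\[B=\frac1w\sum_{k\ge0}\rho_{k+1}b_{k+2}\]
after the substitution $\rho_k=D^k\rho$. We need two facts about the series $b_k$.

\begin{lemma}\label{LemSym}
For all $k\ge0$, we have $\partial b_{k+2}/\partial\rho_0=\partial b_2/\partial\rho_k$.
\end{lemma}
\begin{proof}
Fix a real $\alpha>0$ and an integer $N\ge1$, let $\beta=1-\alpha$, and take real
$\rho_k$ with $\rho_0<1$. Let $V(z)=Cz+\cdots$ be the compositional inverse of
$y-\Phi(y)$, and let $S(z)=\int_0^zV$. Consider
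\[Z=\int_{\RR^N}\exp\Big(-\frac1w\sum_aS(z_a)\Big)\prod_{a<b}|z_a-z_b|^{2\alpha}\,dz,\]
expanded as a formal series in $w$ around the Gaussian integral with $S=Cz^2/2$. Let
$\langle\cdot\rangle:\RR[[z_1,\dots,z_N,w]]\to\RR[[w]]$ be the corresponding formal
expectation. We have $\partial S/\partial\rho_k=V^{k+2}/(k+2)!$, and hence
\begin{equation}\label{EqLogZ}
\frac{\partial\log Z}{\partial\rho_k}
=-\frac Nw\,\frac{\langle V(z_1)^{k+2}\rangle}{(k+2)!}.
\end{equation}

We compute these expectations with the Dunkl operators
\[\nabla_a=\partial_{z_a}+\alpha\sum_{b\ne a}\frac{1-(a\,b)}{z_a-z_b}.\]
They commute, they are antisymmetric for the weight $\prod|z_a-z_b|^{2\alpha}$, and
$[\nabla_a,z_b]=[\nabla_b,z_a]$ lies in the group algebra of the symmetric group
\cite{DunklXu}. The operators $v_a=V(z_a)-w\nabla_a$ are conjugates of $-w\nabla_a$
by the exponential in $Z$. Thus they commute, and $\langle v_af\rangle=0$ for all $f$.

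For a power series $g$ in $N$ variables and in $w$, put $Ig=g(v_1,\dots,v_N)1$. The
map $I$ is bijective, since modulo $w$ it is the substitution $v_a\mapsto V(z_a)$. It
commutes with permutations, and $\langle Ig\rangle=g(0,\dots,0)$. We have
$[z_1,v_b]=w[\nabla_1,z_b]$. So, with $\nabla_1$ now acting on the variables $v_a$,
the operator $I^{-1}z_1I-w\nabla_1$ commutes with multiplication by every $v_b$. It is
therefore multiplication by some series $U$.

The operator $T_N=I^{-1}V(z_1)I$ satisfies $T_N-\Phi(T_N)=w\nabla_1+U$ and $T_N1=v_1$.
Applying the first identity to $1$ gives $U=v_1-\Phi(T_N)1$, whence
\[T_N=v_1+w\nabla_1+\overline{\Phi(T_N)} .\]
The substitution $v\mapsto v_1$, $q_k\mapsto\alpha\sum_{b=1}^Nv_b^k$ carries $x$ to
$\nabla_1$: the term $b=1$ coming from $\kappa_0$ turns $\beta\partial_v$ into
$\partial_v$. By \eqref{EqPhi} and induction on the degree, it carries $T$ to $T_N$.
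Hence $\langle V(z_1)^k\rangle/k!$ is the series defined like $b_k$, but with
$q_0=\alpha N$ instead of $q_0=0$.

By \eqref{EqLogZ}, these modified series satisfy the identity of the lemma. Their
coefficients are polynomials in $q_0$, and $N$ is arbitrary, so the identity holds at
$q_0=0$. By the homogeneity in $\alpha,\beta$ noted in Section~\ref{SubsectTaylor},
the restriction $\beta=1-\alpha$ can be dropped.
\end{proof}

\begin{lemma}\label{LemStrict}
For $n=2g+j\ge2$, the coefficient of $\alpha^g\beta^j$ in $b_2$ is
$\tau^n\sum_{\nu\vdash2n-2}d_\nu\sigma_\nu$, with all $d_\nu$ positive.
\end{lemma}
\begin{proof}
The form of this coefficient follows from the two gradings of
Section~\ref{SubsectTaylor}. Write $f\ge0$ if $f$ has nonnegative coefficients in
$\alpha,\beta,\tau,v$, the $\sigma_k$ and the $q_k$. Call an operator $O$
\emph{admissible} if $O1\ge0$ and $[O,f']f\ge0$ for all $f,f'\ge0$. Such an operator
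preserves nonnegativity. Sums and products of admissible operators are admissible,
and so is $\overline O$ if $O$ is. Multiplication by a nonnegative series is
admissible. So is $x$, because $\partial_v$ and $\iota_0$ are derivations and
\[\kappa_0(v^{a+b})-v^a\kappa_0(v^b)=\sum_{k=b}^{a+b-1}v^{a+b-1-k}q_k .\]
Solving \eqref{EqTcirc} by iteration, we find that $T$ is the sum of $T_0=v+\tau x$
and an admissible operator.

Let $c=[x,v]$, so that $c(v^kf)=(\beta v^k+q_k)f$ for $f$ free of $v$. We have
$2b_2=\ev([T,v]1)$ and
\[[T,v]=\tau c+\sum_{k\ge1}\frac{\sigma_k}{(k+1)!}\sum_{a+b=k}T^a[T,v]T^b .\]
Iterating this equation shows that $b_2\ge0$. It also shows that, for every $\nu$ and
all $a,b$ with $a+b=|\nu|$, the series $b_2$ contains a positive multiple of
$\tau\sigma_\nu\ev(T_0^a\,c\,T_0^b1)$.

Now $xv1$ and $c1$ contain the term $\beta$, while $x^2v^21$ and $xcv1$ contain the
term $\alpha$. Consider the word $(xv)^{n-1}c$ if $g=0$, and the word
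$(xv)^j(x^2v^2)^{g-1}xcv$ if $g\ge1$. It has one letter $c$ and $n-1$ of each of the
letters $x$ and $v$. Applied to $1$, it produces the term $\alpha^g\beta^j$. Hence
$d_\nu>0$ for every $\nu\vdash2n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(b)]
Let $F$ be the component of degree $2n-1$ of $F_{ij}$. Lemma~\ref{LemSym} gives
\[\frac{\partial B}{\partial\rho_0}
=\frac1w\sum_{k\ge0}\rho_{k+1}\frac{\partial b_2}{\partial\rho_k}.\]
We take the coefficient of $\alpha^{i-j}\beta^j$ on both sides, substitute
$\rho_k=D^k\rho$, and extract the coefficient of $\cR_\mu w^{|\mu|+n-1}$.

On the left, $\partial/\partial\rho_0$ sends $C^{n-1}\sigma_\nu$ to
$(n+\ell(\nu)-1)C^n\sigma_\nu$. By Lemma~\ref{LemDict}, the result is
$(\ell(\mu)+n-1)!\,F(\mu)$. On the right, the derivation
$\sum_k\rho_{k+1}\partial/\partial\rho_k$ acts as $D$ on functions of the $\rho_k$, so
it multiplies the coefficient of $\cR_\mu$ by $|\mu|$. By Lemmas~\ref{LemStrict}
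and~\ref{LemDict}, we obtain
\[F=m_1\sum_{\nu\vdash2n-2}\frac{d_\nu\aut(\nu)}{(n+\ell(\nu)-1)!}\,m_\nu ,\]
with all $d_\nu>0$. Together with Proposition~\ref{PropF}, this completes the proof.
\end{proof}

\end{document}
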